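\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SumLS}{\textsc{SumLS}}
\newcommand{\Hyp}{\textsf{Hyp}}
\newcommand{\Odd}{\textsf{Odd}}
\newcommand{\Grid}{\textsf{Grid}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheo*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Communication Complexity of Local Search:\\ A Direct Proof from Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players each hold a function on the vertices of a known $N$-vertex graph, and they look for a local maximum of the sum. Babichenko, Dobzinski and Nisan proved that randomized protocols for this task need $\Omega(\sqrt N)$ bits on the hypercube, on a grid of constant dimension and on a family of bounded-degree graphs, and $\Omega(\sqrt[4]{N})$ bits on the odd graph.

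We give a short proof of all four bounds by a direct reduction from unique disjointness. Each element of the disjointness instance is assigned one path in a randomly set switching network, and it determines the slope of the objective along that path. The proof uses no lifting theorem, pebbling game or intermediate search problem.

The argument also lowers the degree from $36$ to $3$ and the dimension of the grid from $119$ to $8$. Combined with the middle levels theorem, it raises the bound for the odd graph to $\Omega(\sqrt N/\log N)$.
\end{abstract}

\section{Introduction}

A local search problem asks for a vertex of a graph whose value is at least that of each of its neighbours. Its computational complexity is described by the class PLS \cite{JPY}, and its query complexity has been studied since the work of Aldous \cite{Ald,Aar,Zha}. Babichenko, Dobzinski and Nisan \cite{BDN} introduced a two-party version, which has applications to potential games \cite{BDN} and to combinatorial auctions \cite{BDO}.

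\vspace{0.1in}
\noindent{\bf Definition:} Let $G=(V,E)$ be a graph known to both players. In $\SumLS(G)$, the inputs of Alice and Bob are functions $f_A,f_B:V\to\{1,\dots,W\}$, respectively. They must output a \emph{local maximum} of $f=f_A+f_B$, that is, a vertex $v$ with $f(v)\ge f(u)$ for all neighbours $u$ of $v$.
\vspace{0.1in}

\noindent A solution always exists, and on a graph of small degree it is cheap to check. So the obvious reduction from disjointness, in which any solution reveals whether the sets intersect, is not available. The following theorem shows that the problem is hard nonetheless.

\begin{maintheo*}[\cite{BDN}]
Let $N$ denote the number of vertices. Randomized protocols for $\SumLS$ require
\begin{enumerate}
\item $\Omega(\sqrt N)$ bits on the hypercube;
\item $\Omega(\sqrt N)$ bits on a grid of constant dimension;
\item $\Omega(\sqrt N)$ bits on an explicit family of graphs of constant degree;
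\item $\Omega(\sqrt[4]{N})$ bits on the odd graph.
\end{enumerate}
\end{maintheo*}

The only earlier proof that we know of is the original one. It starts from two theorems of G\"o\"os and Pitassi \cite{GP}, who build on Huynh and Nordstr\"om \cite{HN}. The first is a lifting theorem for critical block sensitivity, proved by a reduction from unique disjointness through a random-self-reducible gadget. The second bounds the critical block sensitivity of a pebbling problem. In \cite{BDN}, the lifted pebbling problem is reduced to a variant of local search in which Bob may veto vertices. The resulting graph is routed through the hypercube and the grid along disjoint, suitably isolated paths, with the help of an edge colouring with $108$ colours. A last reduction removes the vetoes.

Our proof keeps the lower bound for unique disjointness, on which this chain rests, and reduces from it in one step. The hard graph is a network of $2\times2$ switches. Setting the switches at random splits it into $\Theta(\sqrt N)$ disjoint paths, which we call \emph{lanes}, one for each element of the disjointness instance. The players make the objective rise along the lanes of their common elements and fall along all other lanes. They also plant a common element $0$. Every local maximum is then the end of the lane of a common element.

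Now suppose that there is a true common element $i$. With constant probability, lanes $0$ and $i$ pass through a common switch. Toggling this switch exchanges the ends of the two lanes, and \emph{it changes neither player's function}. So a protocol cannot favour the planted end, and with constant probability it reveals $i$. The network is simply a subgraph of a grid and of a hypercube of comparable size, so no routing is needed.

Several ingredients come from earlier work. Hiding a planted solution by symmetry is the method of Raz and Wigderson \cite{RW}, which also underlies \cite{GP}, and instances with two competing solutions are central to \cite{HN,GP,GR}. G\"o\"os and Rubinstein \cite{GR} use a routing network, together with lifting, for the End-of-Line problem. Our graph has the shape of the pebbling graph of \cite{GP}, a long path times a three-dimensional torus. Random walks were brought to local search by Aldous \cite{Ald}, and were combined with a clock coordinate by Zhang \cite{Zha}. Exchanging the tails of two paths is familiar from the Lindstr\"om--Gessel--Viennot lemma \cite{GV}, and alternating block partitions from cellular automata \cite{Mar}. The distance penalty, the Hamiltonian cycles and the map into the odd graph in Step~3 are taken from \cite{BDN}. What is new here is the encoding of disjointness by slopes along random lanes, which provides the required symmetry without a gadget.

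\section{Local Search over Four Families of Graphs}

We write $CC$ for public-coin randomized communication complexity, with error at most $1/3$ on every input and with both players learning the output. Let $[m]=\{1,\dots,m\}$. We denote by $\Hyp_n$ the $n$-dimensional hypercube, and by $\Grid_m$ the eight-dimensional grid $[3m^3+1]\times[m]^3\times[2]^4$. As in \cite{BDN}, the sides of the grid are unequal. The vertices of the odd graph $\Odd_n$ are the $n$-subsets of a set of size $2n+1$, and two of them are adjacent if they are disjoint. All these graphs are connected.

We prove the Main Theorem in the following form.

\begin{theorem}\label{thm:main}
The following bounds hold already for $W=O(N)$, where $N$ is the number of vertices of the graph in question.
\begin{enumerate}
\item\label{it:hyp} $CC(\SumLS(\Hyp_n))=\Omega(\sqrt N)$.
\item\label{it:grid} $CC(\SumLS(\Grid_m))=\Omega(\sqrt N)$.
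\item\label{it:deg} $CC(\SumLS(G_m))=\Omega(\sqrt N)$ for explicit graphs $G_m$ of maximum degree $3$.
\item\label{it:odd} $CC(\SumLS(\Odd_n))=\Omega(\sqrt[4]{N})$.
\end{enumerate}
\end{theorem}

On a graph of maximum degree $\Delta$, the algorithm of \cite{Ald} makes $O(\sqrt{N\Delta})$ queries, and each query costs $O(\log W)$ bits. Hence the first three bounds are tight up to logarithmic factors. A better embedding makes the same true for the odd graph.

\begin{theorem}\label{thm:odd}
$CC(\SumLS(\Odd_n))=\Omega(\sqrt N/\log N)$, again for $W=O(N)$.
\end{theorem}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:odd} is not needed for it, and is proved in Section~\ref{sec:odd}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\paragraph{Step 1} We define the network $G_m$ and show that any two of its lanes share a switch with constant probability.

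\paragraph{Step 2} We reduce unique disjointness to $\SumLS(G_m)$.

\paragraph{Step 3} We pass from $G_m$ to the hypercube, the grid and the odd graph.

\subsection{Starting Point: Unique Disjointness}

The following classical theorem is the only result from communication complexity that we use.

\begin{theorem}[\cite{KS,Raz}]\label{thm:disj}
Suppose that Alice holds $X\subseteq[r]$, Bob holds $Y\subseteq[r]$, and $|X\cap Y|\le1$ is promised. Every public-coin protocol that decides whether $X\cap Y=\emptyset$ with error at most $1/3$ communicates $\Omega(r)$ bits.
\end{theorem}

\subsection{Step 1: A Switching Network}

\paragraph{The Graph $G_m$.}
Let $m\ge8$, $k=8m^3$ and $T=3m^3$. Let $F$ be the Cartesian product of three cycles of length $2m$ and one edge. Its $2k$ vertices are the pairs $(z,b)\in\Z_{2m}^3\times\{0,1\}$. We call $z$ the \emph{position} of the vertex and $z_1+z_2+z_3+b \bmod 2$ its \emph{parity}. Adjacent vertices have opposite parities. Fix a Hamiltonian path $w_0,w_1,\dots,w_{2k-1}$ of $F$ with $w_0$ even, for example the snake order from the origin.

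The vertex set of $G_m$ consists of $T+1$ copies of $V(F)$, called \emph{layers} $0,\dots,T$. For $0\le s<m^3$, the layers $3s+1$, $3s+2$ and $3s+3$ form \emph{round} $s$. A vertex of layer $t$ is an \emph{exit} if its parity is $t \bmod 2$, and an \emph{entrance} otherwise. There are three kinds of edges.
\begin{itemize}
\item Layer $0$ contains the path $w_0,\dots,w_{2k-1}$.
\item For $j\in[3]$, layer $3s+j$ contains the $4$-cycle of $F$ on $\{z,z+e_j\}\times\{0,1\}$ for every $z$ with $z_j\equiv s\pmod 2$. Here $e_j$ is the $j$th unit vector. These cycles partition the layer, and we call them \emph{switches}.
\item For $t<T$, a \emph{wire} joins each exit of layer $t$ to its copy in layer $t+1$, which is an entrance.
\end{itemize}
Thus $G_m$ has maximum degree $3$, and it has $N=2k(T+1)\le k^2$ vertices.

\paragraph{Lanes.}
A switch has two entrances and two exits, and both entrances are adjacent to both exits. A \emph{setting} $\sigma$ chooses one of the two perfect matchings in every switch. For $0\le i<k$, \emph{lane $i$} is the path that starts at $w_{2i}$ in layer $0$, alternately follows wires and chosen edges, and ends at an exit of layer $T$.

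Every vertex $v$ of a layer $t\ge1$ lies on exactly one lane. Its distance $\ell(v)$ from the start, measured along that lane, is $2t-1$ for an entrance and $2t$ for an exit. In particular, $\ell(v)$ does not depend on $\sigma$. Exactly two lanes pass through each switch, and we say that they \emph{meet} there.

\begin{lemma}\label{lem:meet}
Under a uniformly random setting, any two given lanes meet with probability at least $\delta=1/1088$.
\end{lemma}

\begin{proof}
The \emph{cubes} of round $s$ are the sets $c+\{0,1\}^3$ whose \emph{corner} $c$ has all its coordinates congruent to $s$ modulo $2$. They partition $\Z_{2m}^3$. Suppose that a lane enters round $s$ at a position in the cube with corner $c_s$. Layer $3s+j$ resets the $j$th coordinate of the position to a uniformly random one of the two values that occur in this cube, and keeps the other coordinates. So the lane stays in the cube and leaves the round at $c_s+\beta_s$, where $\beta_s$ is uniform in $\{0,1\}^3$ given the earlier rounds. Its next corner is
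\[
c_{s+1}=c_s+2\beta_s-(1,1,1).
\]
Define $c'_s$ and $\beta'_s$ likewise for the second lane, and define $D_s\in\Z_m^3$ by $c_s-c'_s=2D_s$. Then $D_{s+1}=D_s+\beta_s-\beta'_s$.

If $D_s=0$, the lanes spend round $s$ in the same cube. Given the earlier rounds, they then meet with probability at least $1/4$. Indeed, in each of the first two layers of the round they either meet, or use different switches and receive the same new coordinate with probability $1/2$. If both new coordinates agree, they meet in the third layer. It therefore suffices to show that, with probability at least $1/272$, we have $D_s=0$ for some $s<m^3$.

If $D_s\ne0$, the two cubes involve disjoint sets of switches, so $\beta_s$ and $\beta'_s$ are independent given the earlier rounds. Hence, up to its first visit to $0$, the sequence $(D_s)$ is distributed as the random walk $(Z_s)$ on $\Z_m^3$ that starts at $D_0$ and takes independent steps, each the difference of two independent uniform vectors in $\{0,1\}^3$. What remains is a standard hitting estimate for this walk, which we include.

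The three coordinates of the walk are independent. Before reduction modulo $m$, a coordinate moves by $h$ in $s\ge1$ steps with probability $p_h=4^{-s}\binom{2s}{s+h}$. This sequence rises to $p_0\le1/\sqrt s$ and then falls, so any sum of differences $p_{h+1}-p_h$ over distinct $h$ lies in $[-p_0,p_0]$. For $0\le a<a'<m$, the quantity $\sum_{q\in\Z}(p_{a'+qm}-p_{a+qm})$ is such a sum. So the probabilities of any two residues modulo $m$ differ by at most $1/\sqrt s$, and each is within $1/\sqrt s$ of $1/m$. Consequently, from every starting point,
\[
\Pr[Z_s=0]\le\Big(\frac1m+\frac1{\sqrt s}\Big)^3\le\frac4{m^3}+\frac4{s^{3/2}}\quad(s\ge1),
\qquad
\Pr[Z_s=0]\ge\frac1{8m^3}\quad(s\ge4m^2).
\]
Let $R$ be the number of times $0\le s<m^3$ with $Z_s=0$. Since $m\ge8$, the lower bound gives $\E[R]\ge(m^3-4m^2)/(8m^3)\ge1/16$. Restarting the walk at its first visit to $0$, the upper bound gives $\E[R\mid R>0]\le1+4+4\sum_{s\ge1}s^{-3/2}\le17$. Therefore $\Pr[R>0]\ge1/(16\cdot17)=1/272$.
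\end{proof}

\subsection{Step 2: From Disjointness to $\SumLS$}

Since $k\ge\sqrt N$, the next proposition is item~\ref{it:deg} of Theorem~\ref{thm:main}.

\begin{proposition}\label{pro:red}
$CC(\SumLS(G_m))=\Omega(k)$ for $W=4N$.
\end{proposition}

\begin{proof}
Let $\Pi$ be a protocol of cost $C$ for $\SumLS(G_m)$, and let $X,Y\subseteq[k-1]$ satisfy $|X\cap Y|\le1$. The players draw a uniformly random setting $\sigma$ with public coins.

\medskip\noindent\emph{The functions.}
On layer $0$ they put $f_A(w_h)=-h$ and $f_B(w_h)=0$. For any other vertex $v$, lying on lane $i$, they put
\[
f_A(v)=\begin{cases}k\,\ell(v)&\text{if }i\in X\cup\{0\},\\-3k\,\ell(v)&\text{otherwise,}\end{cases}
\qquad
f_B(v)=\begin{cases}k\,\ell(v)&\text{if }i\in Y\cup\{0\},\\-3k\,\ell(v)&\text{otherwise.}\end{cases}
\]
Adding $6kT+1$ to all values brings them into $[4N]$ and does not affect the local maxima. We ignore this shift below.

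\medskip\noindent\emph{The local maxima.}
Call lane $i$ \emph{rising} if $i\in(X\cap Y)\cup\{0\}$. Outside layer $0$, the sum $f=f_A+f_B$ equals $2k\ell$ along a rising lane. Along any other lane it equals $-2k\ell$ throughout or $-6k\ell$ throughout. On layer $0$ we have $-2k<f\le0$. It follows that:
\begin{itemize}
\item each $w_h$ with $h\ge1$ has a smaller value than $w_{h-1}$;
\item each vertex of a rising lane except its end, and in particular $w_0$, has a smaller value than its successor on the lane;
\item each vertex of another lane except its start has a smaller value than its predecessor on the lane.
\end{itemize}
So every local maximum is the end of a rising lane.

\medskip\noindent\emph{The test.}
The players run $\Pi$ on $(f_A,f_B)$ with fresh coins. If the output is the end of a lane $i\ne0$, they exchange two bits and accept if $i\in X\cap Y$. In all other cases they reject. They never accept disjoint sets.

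Suppose that $X\cap Y=\{i\}$. For a setting $\sigma$ in which lanes $0$ and $i$ meet, let $\sigma'$ be obtained by toggling the first switch at which they meet. The two lanes are unchanged until they enter this switch, and they exchange their remaining parts. No other lane changes. The first meeting is still at the same switch, so $\sigma\leftrightarrow\sigma'$ splits these settings into pairs.

Both $0$ and $i$ belong to $X\cup\{0\}$ and to $Y\cup\{0\}$, and $\ell$ does not depend on the setting. Hence $\sigma$ and $\sigma'$ produce \emph{the same} input $(f_A,f_B)$. On this input, with probability at least $2/3$, the protocol $\Pi$ outputs one of the two ends of rising lanes. One of them is the end of lane $i$ under $\sigma$, and the other is the end of lane $i$ under $\sigma'$. Therefore
\[
\Pr[\text{accept}\mid\sigma]+\Pr[\text{accept}\mid\sigma']\ge\frac23 .
\]
Summing over the pairs and using Lemma~\ref{lem:meet}, we get $\Pr[\text{accept}]\ge\delta/3$.

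The players repeat the test $6/\delta$ times independently, and declare that the sets intersect if some run accepts. This solves unique disjointness with error at most $e^{-2}<1/3$ and cost $6(C+2)/\delta$. By Theorem~\ref{thm:disj}, $C=\Omega(k)$.
\end{proof}

\subsection{Step 3: Embedding the Network}

The \emph{subdivision} of a graph is obtained by inserting one new vertex in the middle of every edge.

\begin{lemma}\label{lem:sub}
Let $H$ be a connected graph that contains $G$, or the subdivision of $G$, as a subgraph (not necessarily induced). Then $\SumLS(G)$ reduces to $\SumLS(H)$ without communication, with $W$ replaced by $4W+|V(H)|$.
\end{lemma}

\begin{proof}
Suppose that $H$ contains $G$. Each player keeps the given positive values on $V(G)$, and gives every other vertex the value $-d$, where $d$ is its distance from $V(G)$. Such a vertex has a better neighbour closer to $V(G)$. So every local maximum in $H$ lies in $V(G)$, and it is a local maximum in $G$ because $H$ contains all the edges of $G$. Adding $|V(H)|$ to all values makes them positive.

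For the other case, we first reduce from $G$ to its subdivision. Give each old vertex $v$ the total value $4f(v)$, and give the midpoint of each edge $uv$ the total value $2f(u)+2f(v)-1$. Each player computes a share, and Alice subtracts the $1$. A midpoint has a smaller value than one of its two neighbours. If $f(u)>f(v)$, then $v$ has a smaller value than the midpoint of $uv$. So every local maximum in the subdivision is a local maximum in $G$.
\end{proof}

By construction, $G_m$ is a subgraph of the Cartesian product of a path on $3m^3+1$ vertices, three cycles of length $2m$, and one edge. In each case below we combine Lemma~\ref{lem:sub} with Proposition~\ref{pro:red}.

\subsubsection{Embedding into the Hypercube}

For $n\ge24$, let $a=\lfloor n/6\rfloor-1$ and $m=2^a$. Hypercubes have Hamiltonian cycles, so the path fits in $\Hyp_{3a+2}$, each cycle fits in $\Hyp_{a+1}$, and the edge is $\Hyp_1$. These dimensions add up to $6a+6\le n$, so $\Hyp_n$ contains $G_m$. Since $k=2^{3a+3}\ge2^{n/2}/8$, item~\ref{it:hyp} follows.

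\subsubsection{Embedding into the Grid}

The grid $[m]\times[2]$ contains a cycle of length $2m$. So $\Grid_m$ contains $G_m$, and the two graphs have the same number of vertices. Item~\ref{it:grid} follows.

The grid $[q^3]^2\times[q]^6\times[2]^{111}$ of \cite{BDN} is covered in the same way. For $m=q\lfloor q/2\rfloor$, the path fits in $[q^3]^2$ and each cycle fits in $[q]^2$.

\subsubsection{Embedding into the Odd Graph}

Take the ground set $([n]\times\{0,1\})\cup\{*\}$. Map a vertex $x$ of $\Hyp_n$ to the $n$-set $S_x=\{(j,x_j):j\in[n]\}$. For an edge $xy$, the set $S_x\cup S_y$ has size $n+1$ and determines the edge. Its complement is an $n$-set adjacent to both $S_x$ and $S_y$. This complement contains $*$, so it is not the image of a vertex. Thus $\Odd_n$ contains the subdivision of $\Hyp_n$. Since $N=\binom{2n+1}{n}\le4^n$, item~\ref{it:hyp} gives the bound $\Omega(2^{n/2})=\Omega(\sqrt[4]N)$ of item~\ref{it:odd}. This completes the proof of Theorem~\ref{thm:main}.\qed

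\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

We repeat the last embedding with $\Grid_m$ in place of the hypercube. The middle levels theorem of M\"utze \cite{Mut} states that, for every $a\ge1$, the bipartite inclusion graph between the $a$-subsets and the $(a+1)$-subsets of a $(2a+1)$-set has a Hamiltonian cycle. In particular, the $a$-subsets can be listed so that the unions of consecutive sets have size $a+1$ and are all distinct.

Let $L_1,\dots,L_8$ be the sides of $\Grid_m$. Let $a_j\ge1$ be minimal with $\binom{2a_j+1}{a_j}\ge L_j$, and let $A=\sum_ja_j$. Since $\binom{2a+1}{a}=\Theta(4^a/\sqrt a)$, we have $4^{a_j}=O(L_j\sqrt{\log L_j})$, and so $4^A=O(m^6\log^2m)$. Take $m=\lfloor\varepsilon(2^n/n)^{1/3}\rfloor$ for a small constant $\varepsilon>0$. For large $n$ we then have $m\ge8$ and $A\le n-8$.

In the ground set, choose pairwise disjoint blocks $B_1,\dots,B_8$ with $|B_j|=2a_j+1$, a further set $P$ of size $n-A$, and a further element $*$. These take $n+A+9\le2n+1$ elements. List the $a_j$-subsets of $B_j$ as above, as $S^j_1,S^j_2,\dots$. Map a grid point $x$ to the $n$-set
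\[
S_x=P\cup S^1_{x_1}\cup\dots\cup S^8_{x_8}.
\]
This map is injective. For an edge $xy$ in direction $j$, the set $S_x\cup S_y$ has size $n+1$, and it determines the edge. Indeed, $B_j$ is the only block in which it has an extra element, its intersection with $B_j$ identifies $\{x_j,y_j\}$, and its intersections with the other blocks identify the other coordinates. As before, its complement contains $*$ and is adjacent to $S_x$ and $S_y$. So $\Odd_n$ contains the subdivision of $\Grid_m$.

Lemma~\ref{lem:sub} and item~\ref{it:grid} of Theorem~\ref{thm:main} now give the bound $\Omega(m^3)=\Omega(2^n/n)$. This is $\Omega(\sqrt N/\log N)$, because $2^n\le N\le4^n$.\qed

\end{document}
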